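# Coding the Universe by a Real without Fine Structure or Covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that every model of ZFC + GCH has a class generic extension of the form $L[R]$, with $R$ a real, which has the same cofinalities. The main tools are elementary submodels and transitive collapses. The proof uses no fine structure, Covering Lemma, squares or scales, and needs no hypothesis about $0^\sharp$.

## §0. INTRODUCTION

Jensen's proof of the Coding Theorem fills much of the book [1], and Friedman's guide [2] explains where its difficulties lie. Friedman's shorter proof [3] still rests on relativized forms of $\square$ and $\diamondsuit$, which come from fine structure. Further simplifications were obtained on the assumption that $0^\sharp$ does not exist. Shelah and Stanley [9] confine the fine structure to the Covering Lemma and to a system of squares and scales built in [10], and they begin with a reshaping forcing from [8].

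The simplest earlier proof known to us, and the closest to ours, is Friedman's [4]. It too assumes that $0^\sharp$ does not exist and quotes the Covering Lemma. It passes to a ground model $L[A]$ and attaches a level of a constructible hierarchy to each string. The limit of a sequence of conditions must then be made generic over collapsed Skolem hulls. This calls for a family of auxiliary forcings and a simultaneous induction on two distributivity statements, with separate cases for successor, inaccessible and singular cardinals.

The proof below has no preliminary forcing, no such family of auxiliary forcings, and no genericity over submodels. Constructibility does not occur in the definition of the conditions. A condition is extended by adding one entry to each of its strings, and a single construction, the same for every cardinal, preserves both Replacement and cofinalities. Beyond textbook set theory we quote only the general theorem on pretame class forcing and the Jensen–Solovay almost disjoint forcing. They are stated in (5.1) and (5.3). We do not address Jensen's further results on the preservation of large cardinals.

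Several ideas are inherited.

- From Jensen [1] come the arrangement with one string for each cardinal, the nonstationarity requirement (2.1)(D), and the central idea that the union of a suitable sequence of conditions codes the collapse of the submodel in which it was built.
- From the proof of Lemma 6 of [4] we take the device of writing the restrictions of one set on all levels at once.
- The freezing of lower levels in (4.1), and the use of the fact that one string of a condition collapses to another, follow the proof of Lemma 7 of [4].
- The coding at successor cardinals is a form of the almost disjoint coding of [7].
- The word "promise" is from [9], whose generic scales already let the conditions supply part of their own coding apparatus.

What we believe to be new is the coding by consecutive entries, and the towers of §1 with their uniqueness lemma.

### DISCUSSION.

We prove the following. Theorem 1 of [9] is the same statement with the added hypothesis that $0^\sharp$ does not exist.

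**Theorem 1.** *Suppose $V\models\mathrm{ZFC}+\mathrm{GCH}$. There is a definable class forcing which preserves ZFC, cofinalities and GCH, and which forces that the universe is $L[R]$ for some real $R$.*

For each cardinal $\kappa$, the main forcing $\mathbf P$ adds a sequence $G_\kappa$ of well-founded relations on $\kappa$, whose collapses exhaust $H_{\kappa^+}$. We must recover $G_\kappa$ from the lower sequences. At a limit cardinal $\kappa$ the rule is that $Z$ comes directly after $Y$ if, for all large $\lambda<\kappa$, the restriction of $Z$ to $\lambda$ comes directly after the restriction of $Y$ in $G_\lambda$. Each entry thus serves as the address of the next, so no scale is needed.

The real problem is to recover the entries in limit positions. Given an initial segment $s$ of $G_\kappa$ of limit length, we pretend that $s$ is all of $G_\kappa$ and decode upwards from it. We continue until we meet a relation whose restriction to $\kappa$ codes everything that $s$ codes. That restriction is to be the next entry. The record of such a decoding is called a *tower over $s$*.

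**Lemma 2.** *There is at most one tower over any string.*

This lemma takes the place of reshaping. It also removes the need for genericity over submodels. To pass a limit stage in a construction of conditions, it is enough to exhibit some tower, and collapsing the construction so far produces one. In this way we obtain:

**Lemma 3.** *Let $\theta$ be a cardinal, let $p\in\mathbf P$, and let $(D_i:i<\theta)$ be a definable sequence of dense subclasses of $\mathbf P$. There are an extension $q$ of $p$ and a sequence of sets $d_i\subseteq D_i$, each of size at most $\theta$, such that for each $i$, every extension of $q$ is compatible with a member of $d_i$.*

### SUMMARY AND ORGANIZATION.

In §1 we introduce strings and towers, prove Lemma 2 in (1.6), and give the decoding procedure in (1.7). The conditions are defined in §2. In §3 we show how they collapse and how to extend them. Lemma 3 is proved in §4, where the main step is (4.2). In §5 we deduce Theorem 1.

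### NOTATION AND TERMINOLOGY.

Cardinals are infinite, limit cardinals are uncountable, and limit ordinals are nonzero. $OR$ is the class of ordinals. We write $f[A]$ for a pointwise image and $f\restriction A$ for a restriction. "For almost all $\lambda\in C$" means for all $\lambda$ in some nonempty final segment of $C$. The relation $\prec_n$ is $\Sigma_n$-elementarity in the language $\{\in\}$. Definitions may use parameters. $\mathrm{ZF}^-$ is ZF without Power Set and with Collection. $\Gamma$ is Gödel's pairing function, which maps $\lambda\times\lambda$ onto $\lambda$ for each cardinal $\lambda$.

## §1. STRINGS AND TOWERS

This section uses only $\mathrm{ZF}^-$.

**(1.1) CODES.** A *code* is a set $x$ of ordered pairs of ordinals which is a well-founded relation. It is *on* $\kappa$ if $x\subseteq\kappa\times\kappa$. We put $x|\lambda=x\cap(\lambda\times\lambda)$. For each ordinal $\beta$ let
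$$\pi_x(\beta)=\{\pi_x(\alpha):(\alpha,\beta)\in x\},$$
and let $S(x)$ be the range of $\pi_x$. This is a transitive set containing $\emptyset$, and it is $\{\emptyset\}$ only when $x=\emptyset$. If $x$ is on $\kappa>0$, then $S(x)=\pi_x[\kappa]$.

The *join* of a nonempty sequence of codes is their disjoint union
$$\bigoplus_{k<j}x_k=\{(\Gamma(k,\alpha),\Gamma(k,\beta)):k<j,\ (\alpha,\beta)\in x_k\}.$$
It is a code, and for cardinals $\lambda$ we have
$$S\Big(\bigoplus_{k<j}x_k\Big)=\bigcup_{k<j}S(x_k),\qquad \Big(\bigoplus_{k<j}x_k\Big)\Big|\lambda=\bigoplus_{k<\min(j,\lambda)}(x_k|\lambda).$$

**(1.2) STRINGS.** Let $\kappa$ be a limit ordinal. A *$\kappa$-string* is a sequence $s$ of codes on $\kappa$, of ordinal length at least $2$, such that $s(0)=\emptyset$ and $S(s(\xi))\subsetneq S(s(\eta))$ whenever $\xi<\eta$. We regard the *level* $\kappa$ as part of the string.

The codes $s(\xi)$ are the *entries* of $s$, and they are distinct. The entry $s(1)$ is the *head*, and the pairs $(s(\xi),s(\xi+1))$ are the *links*. We put $S(s)=\bigcup_\xi S(s(\xi))$.

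A *report* of $s$ is a triple $(i,y,z)$, with $i$ an ordinal, such that $(\kappa,i,y,z)\in\pi_x(0)$ for some entry $x$ of $s$ in a successor position. Its intended meaning is that a link of the string on the next level restricts to $(y,z)$ at $i$.

A *system* is a sequence $g=(g_\lambda:\lambda\in C)$, where $C$ is a nonempty set of limit ordinals and each $g_\lambda$ is a $\lambda$-string.

**(1.3) THE LIMIT OF THE HEADS.** Let $g$ be a system whose domain $C$ has no largest element, and let $x_\lambda$ be the head of $g_\lambda$. Put
$$M=\{a: a\in S(x_\lambda)\text{ for cofinally many }\lambda\in C\},\qquad K_n=\{\lambda\in C: M\cap V_\lambda\prec_n M\}.$$
Here $M\cap V_\lambda$ is the set of members of $M$ of rank less than $\lambda$. Since $M$ is transitive, $C=K_0\supseteq K_1\supseteq\cdots$. Define
$$\Phi(g)=\{w:\text{for some }n,\ K_n\text{ is cofinal in }C\text{ and }w\in x_\lambda\text{ for almost all }\lambda\in K_n\}.$$
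The sets $K_n$ will serve to pick out the heads placed by the construction of §4.

We need two properties of $\Phi$. First, $\Phi(g)$ depends only on the heads on a final segment of $C$. Second:

$(\dagger)$ *If $K_n$ is cofinal in $C$ and the heads are $\subseteq$-nondecreasing along a nonempty final segment $K$ of $K_n$, then $\Phi(g)=\bigcup_{\lambda\in K}x_\lambda$.*

The inclusion $\supseteq$ is clear. Conversely, if $m$ witnesses $w\in\Phi(g)$, then $K_m\cap K_n=K_{\max(m,n)}$ is cofinal, so $w\in x_\lambda$ for some $\lambda\in K$.

**(1.4) THE TWO CODING RULES.** Let $s$ be a $\nu$-string and $g$ a system with domain $C\subseteq\nu$. We say that $s$ *follows* $g$ if one of the following holds.

(a) $C$ has a largest element $\lambda$, and for each link $(Y,Z)$ of $s$:

- $g_\lambda$ has a report of the form $(i,Y|i,z)$ for cofinally many $i<\nu$;
- for almost all $i<\nu$, every report of $g_\lambda$ of the form $(i,Y|i,z)$ has $z=Z|i$.

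(b) $C$ is cofinal in $\nu$, the head of $s$ is $\Phi(g)$, and for each link $(Y,Z)$ of $s$ with $Y\ne\emptyset$, the pair $(Y|\lambda,Z|\lambda)$ is a link of $g_\lambda$ for almost all $\lambda\in C$.

In both cases *$Z$ can be computed from $g$, $\nu$ and $Y$.* In (a), $w\in Z$ iff for cofinally many $i<\nu$ there is a report $(i,Y|i,z)$ of $g_\lambda$ with $w\in z$. In (b), $Z=\Phi(g)$ if $Y=\emptyset$. Otherwise $w\in Z$ iff for almost all $\lambda\in C$ there is a link $(Y|\lambda,z)$ of $g_\lambda$ with $w\in z$.

**(1.5) Definition.** The *height* of a system $g$ with domain $C$ is $\mathrm{ht}(g)=\sup C$. We say that $g$ is *over* its first string, $g_{\min C}$.

By recursion on height, $g$ is a *tower* if $C$ has no largest element and is closed below $\mathrm{ht}(g)$, each $g_\nu$ has limit length, $\Phi(g)$ is a code, and the following hold for every $\nu\in C$.

- **(T1)** The next element of $C$ after $\nu$ is $OR\cap S(g_\nu)$.
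- **(T2)** If $\nu>\min C$, then $g_\nu$ follows $g\restriction\nu$.
- **(T3)** For each limit $\xi\in\operatorname{dom}g_\nu$ there is a tower $h$ over $g_\nu\restriction\xi$ with $\mathrm{ht}(h)<\mathrm{ht}(g)$ and $g_\nu(\xi)=\Phi(h)|\nu$.
- **(T4)** $S(g_\nu)\subseteq S(\Phi(g)|\nu)$, but $S(g_\nu)\not\subseteq S(Y|\nu)$ whenever $Y$ is an entry of some $g_\mu$ with $\mu\ge\nu$.

A $\nu$-string $s$ is *certified* if for each limit $\xi\in\operatorname{dom}s$ there is a tower $h$ over $s\restriction\xi$ with $s(\xi)=\Phi(h)|\nu$.

**Remark 1.** If $g$ is a tower and $\nu\in C$, then the part of $g$ on levels $\ge\nu$ is a tower over $g_\nu$, with the same height and the same value of $\Phi$.

**Remark 2.** The notions of (1.1)–(1.4) are built from bounded quantifiers, well-founded recursions and satisfaction in set structures. They are therefore $\Delta_1$, and absolute for transitive models of $\mathrm{ZF}^-$. Being a tower is $\Sigma_1$. Indeed, by Collection, $g$ is a tower iff it belongs to a set of systems each of which satisfies the clauses above, with witnesses for (T3) taken from that set. Hence being certified is also $\Sigma_1$.

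**(1.6) PROOF OF LEMMA 2.** Suppose $g\ne h$ are towers over the same string. Among all such pairs, choose one for which $(\mathrm{ht}(g),\mathrm{ht}(h))$ is minimal in the coordinatewise order. Let $\kappa$ be the first level, and let $\nu>\kappa$ be the least ordinal at which $g$ and $h$ differ, in domain or in value. We claim that, after exchanging $g$ and $h$ if necessary,
$$\Phi(g)|\nu\ \text{ is an entry of }h_\nu.$$
This suffices. By (T4) for $g$, this entry $Y$ satisfies $S(h_\kappa)=S(g_\kappa)\subseteq S(Y|\kappa)$, contrary to (T4) for $h$.

Suppose first that $\nu$ lies in just one of the domains, say that of $h$. By (T1), the common part $g\restriction\nu=h\restriction\nu$ has no last level. Since both domains are closed below their suprema, $\mathrm{ht}(g)=\nu$ and $g=h\restriction\nu$. By (T2), the head of $h_\nu$ is $\Phi(g)=\Phi(g)|\nu$.

Suppose next that $\nu$ lies in both domains. By induction, $g_\nu$ and $h_\nu$ agree wherever both are defined. At successor positions this follows from (1.4). At a limit position, the two towers given by (T3) are equal by minimality. So we may assume that $g_\nu=h_\nu\restriction\xi$ for some limit $\xi\in\operatorname{dom}h_\nu$.

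By (T3) there is a tower $h'$ over $g_\nu$ with $\mathrm{ht}(h')<\mathrm{ht}(h)$ and $h_\nu(\xi)=\Phi(h')|\nu$. By Remark 1 and minimality, $h'$ is the part of $g$ on levels $\geq\nu$. Hence $h_\nu(\xi)=\Phi(g)|\nu$. ∎

**Corollary.** *If two certified $\nu$-strings follow the same system, then one is an initial segment of the other.*

*Proof.* Use (1.4) at successor positions and Lemma 2 at limit positions. ∎

**(1.7) Lemma (DECODING).** *Let $W$ be a transitive class model of $\mathrm{ZF}^-$ containing all ordinals.*

(a) *If $g$ is a tower over a string in $W$, then $g\in W$ and $g$ is a tower in $W$.*

(b) *Let $g=(g_\nu:\nu\in C)$, where $C$ is a closed unbounded class and each $g_\nu$ is a certified $\nu$-string of limit length. Suppose that (T1) and (T2) hold, that there is no tower over any $g_\nu$, and that $g_{\min C}\in W$. Then $g\restriction\nu\in W$ for every $\nu$.*

*Proof.* We prove (a) by induction on $\beta=\mathrm{ht}(g)$. By the induction hypothesis and Remark 2, $W$ has exactly the true towers of height less than $\beta$ over its strings.

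Carry out the following recursion in $W$, starting from the first string of $g$. Find the next level $\nu$ by (T1), or by taking a supremum, and stop if $\nu=\beta$. Begin the string on level $\nu$ with $\emptyset$, and compute its successor entries by (1.4). On reaching a string $s$ of limit length, ask whether there is a tower $h$ over $s$ of height less than $\beta$. If so, continue with the entry $\Phi(h)|\nu$. If not, end the string.

This recursion reproduces $g$. At a proper initial segment of $g_\nu$ of limit length it continues correctly, by (T3) and Lemma 2. At $g_\nu$ itself it ends the string, because by Remark 1 and Lemma 2 the only tower over $g_\nu$ has height $\beta$. So $g\in W$. In $W$, (T3) holds by the induction hypothesis and the other clauses hold by absoluteness.

For (b), run the same recursion with no bound $\beta$, using (a). ∎

## §2. THE CODING CONDITIONS: DEFINITIONS

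From now on we assume ZFC + GCH.

**(2.1) Definition.** A *condition* $p\in\mathbf P$ consists of a cardinal $\mathrm{top}(p)$ and a pair $(p_\kappa,p^*_\kappa)$ for each cardinal $\kappa\le\mathrm{top}(p)$. For an ordinal $\alpha$, we write $p_{<\alpha}$ and $p_{\le\alpha}$ for the sequences of strings $(p_\lambda:\lambda<\alpha)$ and $(p_\lambda:\lambda\le\alpha)$, indexed by cardinals. We require the following for each cardinal $\kappa\le\mathrm{top}(p)$.

- **(A)** $p_\kappa$ is a certified $\kappa$-string with a last entry, $\mathrm{last}(p_\kappa)$.
- **(B)** If $\kappa$ is a limit cardinal, then $p_\kappa$ follows $p_{<\kappa}$, and $\mathrm{last}(p_\lambda)=\mathrm{last}(p_\kappa)|\lambda$ for almost all cardinals $\lambda<\kappa$.
- **(C)** $p^*_\kappa$ is a set of at most $\kappa$ links of $p_{\kappa^+}$, called *promises*. It is empty if $\kappa=\mathrm{top}(p)$.
- **(D)** If $\kappa$ is inaccessible, then $\{\lambda<\kappa:p^*_\lambda\ne\emptyset\}$ is nonstationary in $\kappa$.

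Since $S(\mathrm{last}(p_\kappa))$ has size at most $\kappa$, we have $p_\kappa\in H_{\kappa^+}$. In particular, the first coordinates of the reports of $p_\kappa$ are bounded below $\kappa^+$.

**(2.2) Definition.** A $\kappa$-string $s$ *respects* $p$ if $p_\kappa$ is an initial segment of $s$ and, whenever $(Y,Z)\in p^*_\kappa$, every report $(i,Y|i,z)$ of $s$ which is not a report of $p_\kappa$ has $z=Z|i$.

A condition $q$ *extends* $p$ if $\mathrm{top}(q)\ge\mathrm{top}(p)$ and, for all $\kappa\le\mathrm{top}(p)$, $q_\kappa$ respects $p$ and $q^*_\kappa\supseteq p^*_\kappa$. This is a partial ordering.

**(2.3) THREE OPERATIONS.** The string $\langle\emptyset,\{(0,1)\}\rangle$ on level $\omega$ gives a condition, so $\mathbf P$ is nonempty. Note that (B) and (D) at $\kappa$ involve only level $\kappa$ and a final segment of the levels below it.

(a) *Raising the top.* Let $X\neq\emptyset$ be a code on $\mathrm{top}(p)$, and let $\rho>\mathrm{top}(p)$ be a cardinal. Put the string $\langle\emptyset,X\rangle$, with no promises, on every cardinal in $(\mathrm{top}(p),\rho]$. The result is a condition extending $p$. Clause (B) holds at the new levels by $(\dagger)$ with $n=0$.

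(b) *Splicing.* Suppose $t$ extends $p$ and $j<\mathrm{top}(p)$ is an ordinal. The sequence which agrees with $p$ on levels $\le j$ and with $t$ on levels $>j$ is a condition extending $p$.

(c) *Merging promises.* Suppose $\mathrm{top}(t)\ge\mathrm{top}(p)$ and $t_\kappa$ respects $p$ for all $\kappa\le\mathrm{top}(p)$. Then $t$ and $p$ are compatible, since adding the promises of $p$ to $t$ gives a common extension.

## §3. THE CODING CONDITIONS: COLLAPSE AND EXTENSION

**(3.1) COLLAPSES.** Let $N\prec_2V$ be a set and $c$ its transitive collapsing map. A $\Sigma_1$ statement true of $a\in N$ is true of $c(a)$, by elementarity and upward absoluteness. So $c$ commutes with the operations of §1. It also preserves being a string, being a tower, being certified, and following a system.

We use two other standard facts.

- If $\lambda$ is a cardinal and $\lambda+1\subseteq N$, then every member of $N$ of size at most $\lambda$ is a subset of $N$. Hence $N\cap\lambda^+$ is an ordinal, and $c$ fixes every member of $N\cap H_{\lambda^+}$.
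- If $\kappa\in N$ and $N\cap\kappa$ is an ordinal $i$, then $c(\kappa)=i$, and $c(Y)=Y|i$ for every code $Y\in N$ on $\kappa$.

**(3.2) Lemma.** *Let $p\in N\prec_2V$ be a condition, and let $\lambda\le\mathrm{top}(p)$ be a cardinal with $\lambda\subseteq N$. Let $\kappa$ be the least ordinal in $N\setminus\lambda$. Then $\kappa$ is a cardinal and $c(p_\kappa)=p_\lambda$. If $\lambda\notin N$, then $p^*_\lambda=\emptyset$.*

*Proof.* Note that $\kappa\le\mathrm{top}(p)$, since $\mathrm{top}(p)\in N$. If $\kappa=\lambda$, then $c$ fixes $p_\lambda$. So suppose $\kappa>\lambda=N\cap\kappa$.

Then $\kappa$ is regular. Otherwise $N$ would contain a cofinal map into $\kappa$ with domain less than $\lambda$, and its range would lie in $\lambda$. Also $\omega<\lambda$, and $\mu^+<\lambda$ for every cardinal $\mu<\lambda$, because $\omega$ and $\mu^+$ belong to $N$. So $\lambda$ is a limit cardinal, and by elementarity $\kappa$ is inaccessible. Every club of $\kappa$ which belongs to $N$ contains $\lambda$, so (D) gives $p^*_\lambda=\emptyset$.

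The map $c$ fixes $p_\mu$ for each $\mu<\lambda$, so $c(p_{<\kappa})=p_{<\lambda}$. By (3.1), $c(p_\kappa)$ is a certified $\lambda$-string which follows $p_{<\lambda}$, and its last entry restricts to $\mathrm{last}(p_\mu)$ for almost all $\mu<\lambda$. By (A) and (B), the same is true of $p_\lambda$. The two strings therefore have the same last entry. By the Corollary in (1.6), one is an initial segment of the other. As the entries of a string are distinct, they are equal. ∎

**(3.3) ENUMERATIONS.** Let $r\in V_\rho\prec_2V$ be a condition with top $\tau$. An *enumeration for $r$ in $V_\rho$* is a function $e:\tau\to V_\rho$ such that

- $\lambda\cup\{r\}\subseteq e[\lambda]\prec V_\rho$ for every cardinal $\lambda\le\tau$;
- $e(0)=\{(\lambda,\lambda^+,Y,Z):\lambda<\tau\text{ is a cardinal and }(Y,Z)\text{ is a link of }r_{\lambda^+}\}$.

It *captures* the members of $e[\omega]$.

Any $a\in V_\rho$ is captured by some enumeration. Fix Skolem functions for $V_\rho$, and let $N_\lambda$ be the hull of $\lambda$ together with $r$, $a$ and the prescribed value $e(0)$. These hulls have size $\lambda$, increase with $\lambda$, and are continuous at limit cardinals. Let $e$ list $N_\omega$ on $\omega$, and $N_{\lambda^+}$ on $[\lambda,\lambda^+)$.

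The *code of $e$* is $E=\{(\alpha,\beta)\in\tau\times\tau:e(\alpha)\in e(\beta)\}$. If $c_\lambda$ collapses $e[\lambda]$, then $\pi_{E|\lambda}(\alpha)=c_\lambda(e(\alpha))$ for $\alpha<\lambda$. So $S(E|\lambda)$ is the transitive collapse of $e[\lambda]$. By (3.1) and (3.2), for cardinals $\lambda\le\tau$ we get:

(i) if $\lambda\in e[\lambda]$, then $e[\lambda]\cap H_{\lambda^+}\subseteq S(E|\lambda)$;

(ii) if $e$ captures a condition $p$ and $\lambda\le\mathrm{top}(p)$, then $S(p_\lambda)\in S(E|\lambda)$.

**(3.4) Lemma (EXTENSION).** *Let $e$ be an enumeration for $r$, with code $E$, and let $j$ be an ordinal. There is an extension $q$ of $r$, with the same top $\tau$, which agrees with $r$ on levels $\le j$ and satisfies the following for all cardinals $\lambda\in(j,\tau]$.*

(a) $q_\lambda=r_\lambda{}^\frown\langle E|\lambda\rangle$.

(b) *Suppose $\lambda<\tau$, $\lambda\in e[\lambda]$, and $(Y,Z)\in e[\lambda]$ is a link of $r_{\lambda^+}$. Then $(Y,Z)\in q^*_\lambda$, and $(i,Y|i,Z|i)$ is a report of $q_\lambda$, where $i=e[\lambda]\cap\lambda^+$.*

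*Proof.* Define the strings by (a), and add to the promises of $r$ just those demanded by (b).

Clause (A) holds by (3.3)(ii), since there are no new limit positions. Clause (C) is clear. For (B), let $\kappa>j$ be a limit cardinal. No head has changed, and old links remain links. The new link $(\mathrm{last}(r_\kappa),E|\kappa)$ restricts, for almost all $\lambda<\kappa$, to the new link $(\mathrm{last}(r_\lambda),E|\lambda)$. This gives both parts of (B).

For (D), let $\kappa\le\tau$ be inaccessible. Club many cardinals $\lambda<\kappa$ satisfy $e[\lambda]\cap\kappa=\lambda$, and no promise was added on such a level. So $q$ is a condition.

It remains to check the reports on a level $\lambda\in(j,\tau)$. If $\lambda\notin e[\lambda]$, then $r^*_\lambda=\emptyset$ by (3.2), and there is nothing to check. Otherwise $c_\lambda(\lambda)=\lambda$ and $c_\lambda(\lambda^+)=i$. Since $\pi_{E|\lambda}(0)=c_\lambda(e(0))$, the reports contributed by the new entry are exactly the triples
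$$(i,c_\lambda(Y),c_\lambda(Z))=(i,Y|i,Z|i),\qquad (Y,Z)\in e[\lambda]\text{ a link of }r_{\lambda^+}.$$
This proves (b). Now $r^*_\lambda\subseteq e[\lambda]$ by (3.1), $c_\lambda$ is injective, and a link of $r_{\lambda^+}$ is determined by its first coordinate. So none of these reports breaks a promise of $r$, and $q_\lambda$ respects $r$. ∎

## §4. THE DIAGONAL CONSTRUCTION

**(4.1) THE SEQUENCE OF CONDITIONS.** Let $\theta$, $p$ and $(D_i:i<\theta)$ be as in Lemma 3. Choose $n\ge2$ so large that the formula
$$t\in D_i\ \wedge\ t\text{ extends }p'\ \wedge\ t_{\le j}=a,$$
in the variables $t,i,p',j,a$ and the parameters defining the $D_i$, is $\Sigma_n$. The ordinals $\rho$ with $V_\rho\prec_nV$ form a closed unbounded class of limit cardinals, each with $|V_\rho|=\rho$. Let $(\rho_j:j\le\theta)$ list *consecutive* members of this class, with $\theta$, $p$ and the parameters in $V_{\rho_0}$.

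Assign a pair $(i_j,a_j)$ to each $j<\theta$ as follows. For finite $j$ it is $(j,\emptyset)$. For each cardinal $\mu<\theta$, use GCH to let the pairs with $j\in[\mu,\mu^+)$ list $\mu^+\times H_{\mu^+}$.

We build conditions $p^j$ for $j\le\theta$, and enumerations $e_j$ with codes $E_j$ for $j<\theta$. For $j>0$ we write $X_j=\bigoplus_{k<j}E_k$. We maintain:

$(*)$ *$p^j$ has top $\rho_j$, and for $k<j$ it extends $p^k$ and agrees with $p^k$ on levels $\le k$.*

Let $p^0$ be any extension of $p$ with top $\rho_0$. Given $p^j$, with $j<\theta$, we obtain $p^{j+1}$ in three steps.

1. If some $t\in D_{i_j}$ extends $p^j$ and has $t_{\le j}=a_j$, choose such a $t^j$ in $V_{\rho_{j+1}}$. Otherwise let $t^j=p^j$. By (2.3)(b), let $r^j$ agree with $p^j$ on levels $\le j$ and with $t^j$ on levels $>j$.
2. Choose an enumeration $e_j$ for $r^j$ in $V_{\rho_{j+1}}$ which captures $\rho_j$ and the sequence $((p^k,e_k):k<j)$. Apply (3.4) to $r^j$, $e_j$ and $j$.
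3. By (2.3)(a), raise the top to $\rho_{j+1}$, using $X_{j+1}$. This is a nonempty code on $\mathrm{top}(r^j)$.

Now let $j\le\theta$ be a limit ordinal. For each cardinal $\lambda<\rho_j$, let $s_\lambda$ be the union of the strings $p^k_\lambda$ with $k<j$ and $\lambda\le\rho_k$. Let $(p^j)^*_\lambda$ be the union of the corresponding sets of promises, and let $(p^j)^*_{\rho_j}=\emptyset$. Put
$$p^j_\lambda=\begin{cases}s_\lambda&\text{if }\lambda<j,\\ s_\lambda{}^\frown\langle X_j|\lambda\rangle&\text{if }j\le\lambda<\rho_j,\\ \langle\emptyset,X_j\rangle&\text{if }\lambda=\rho_j.\end{cases}$$

In (4.2) and (4.3) we fix such a $j$, assume that the construction has succeeded below $j$, and show that $p^j$ is a condition satisfying $(*)$. The letters $k,l$ range over ordinals below $j$. Note that the head of $s_{\rho_k}$ is $X_k$ for $k>0$, and that the $X_k$ increase with union $X_j$.

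**(4.2) Lemma.**

(a) $\Phi((s_\lambda:\lambda<\rho_j))=X_j$.

(b) *For each cardinal $\lambda\in[j,\rho_j)$ there is a tower $g$ over $s_\lambda$ with $\Phi(g)|\lambda=X_j|\lambda$.*

*Proof.* (a) The range of $e_k$ includes $\rho_k+1$, and hence includes $V_{\rho_k}$. Therefore
$$V_{\rho_k}\subseteq S(E_k)\subseteq S(X_l)\qquad\text{for }k<l.\tag{1}$$
Every head $x$ of the system has $S(x)\subseteq V_{\rho_j}$. So the set $M$ of (1.3) is $V_{\rho_j}$, and $K_n\setminus\rho_0=\{\rho_k:k<j\}$. Now apply $(\dagger)$.

(b) For $k$ with $\lambda\le\rho_k$, let $N_k=e_k[\lambda]\prec V_{\rho_{k+1}}$. Since $j\le\lambda\subseteq N_l$, we have $p^k,e_k\in N_l$ for $k<l$. So the $N_k$ form a chain, and their union $N$ satisfies $N\prec_nV$ and $N\subseteq V_{\rho_j}$. It contains $p^k$, $e_k$, $E_k$, $X_k$ and $\rho_k$ for all $k<j$.

Let $c:N\to\bar N$ be the transitive collapse, and write $\bar a=c(a)$ for $a\in N$. Let $\Lambda$ be the set of cardinals $\nu\in N$ with $\nu\ge\lambda$. Define $g$ on $C=c[\Lambda]$ by
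$$g_{\bar\nu}=\bigcup\{c(p^k_\nu):\nu\le\rho_k\}.$$
The entries, links and reports of $g_{\bar\nu}$ are the images of those of $s_\nu$ which lie in $N$. By (3.2), the first string of $g$ is $s_\lambda$.

Since $\nu\ge j$, for all large $k$ the step from $p^k$ to $p^{k+1}$ adds the entry $E_k|\nu\in N$ on level $\nu$. So each $g_{\bar\nu}$ has limit length. The set $C$ consists of the cardinals of $\bar N$ from $\lambda$ on. Thus it is closed and unbounded in $OR\cap\bar N=\mathrm{ht}(g)$.

We first show that for $\nu\in\Lambda$,
$$S(g_{\bar\nu})=c[N\cap H_{\nu^+}]=\bigcup_{k<j}S(\bar E_k|\bar\nu).\tag{2}$$
If $x\in N$ is a code on $\nu$, then $S(x)\in N\cap H_{\nu^+}$ and $S(\bar x)=c[N\cap S(x)]$. So both outer sets are included in the middle one. Conversely, let $a\in N\cap H_{\nu^+}$. For large $k$ we have $a,\nu\in N_k\subseteq e_k[\nu]$, so $a\in S(E_k|\nu)$ by (3.3)(i). Also $E_k|\nu$ is an entry of $s_\nu$. Hence $\bar a$ lies in both outer sets.

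*Verification of (T1).* By (2), $OR\cap S(g_{\bar\nu})=c(\nu^+)$, which is the next element of $C$.

*Verification of (T2).* Suppose $\bar\nu$ is a limit point of $C$, so that $\nu$ is a limit cardinal. For large $k$, $c(p^k_\nu)$ follows $c(p^k_{<\nu})$, by (B) and (3.1). On levels $\ge\lambda$, the strings of the latter system are initial segments of those of $g\restriction\bar\nu$. So they have the same heads, and their links persist. Hence $g_{\bar\nu}$ follows $g\restriction\bar\nu$.

Next let $\nu\in\Lambda$, and let $(Y,Z)\in N$ be a link of $s_{\nu^+}$. For all large $k$, it is a link of $r^k_{\nu^+}$, and both it and $\nu$ lie in $N_k\subseteq e_k[\nu]$. By (3.4)(b), $p^{k+1}$ promises $(Y,Z)$ and has on level $\nu$ the report
$$(\iota_k,Y|\iota_k,Z|\iota_k),\qquad\text{where }\iota_k=e_k[\nu]\cap\nu^+.$$
These reports belong to $N$. The $\iota_k$ are cofinal in $N\cap\nu^+$, because $N_k\cap\nu^+\subseteq\iota_k$.

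Fix one such $k$, and choose $b\in N\cap\nu^+$ above the first coordinates of all reports of $p^{k+1}_\nu$. The later conditions keep the promise, so every report $(i,Y|i,z)$ of $s_\nu$ with $i\ge b$ has $z=Z|i$. Applying $c$, we obtain (1.4)(a) for the link $(\bar Y,\bar Z)$.

*Verification of (T3).* A limit position of $g_{\bar\nu}$ has the form $\bar\xi$, where $\xi\in N$ is a limit position of some $p^k_\nu$. By (A) and elementarity, $N$ contains a tower $h$ over $p^k_\nu\restriction\xi$ with $p^k_\nu(\xi)=\Phi(h)|\nu$. Then $\bar h$ is a tower over $g_{\bar\nu}\restriction\bar\xi$ with $g_{\bar\nu}(\bar\xi)=\Phi(\bar h)|\bar\nu$. Its height lies in $\bar N$, and so is less than $\mathrm{ht}(g)$.

*Computation of $\Phi(g)$.* Every head $x$ of $g$ has $S(x)\subseteq\bar N$, and for large $l$ the head on level $\bar\rho_l$ is $\bar X_l$. So by (1), the set $M$ of (1.3) for $g$ is $\bar N$. For $\nu\in\Lambda$ we have
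$$\bar\nu\in K_n\iff N\cap V_\nu\prec_nV\iff V_\nu\prec_nV.$$
The first equivalence holds because $N\prec_nV$. For the second, $V_\nu\in N$ gives $N\cap V_\nu\prec V_\nu$, which proves the implication from right to left. If $V_\nu\not\prec_nV$, take $k$ with $\nu\in N_k$. Then $V_\nu\not\prec_nV_{\rho_{k+1}}$, and by elementarity some counterexample has its parameters in $N_k$. It shows that $N\cap V_\nu\not\prec_nV$.

Thus $K_n$ and $\{\bar\rho_k:k<j\}$ have a common final segment. Since $c$ fixes the ordinals below $\lambda$, and $j\le\lambda$, $(\dagger)$ gives
$$\Phi(g)=\bigcup_{0<k<j}\bar X_k=\bigoplus_{k<j}\bar E_k.$$
This is a code, and $\Phi(g)|\lambda=X_j|\lambda$.

*Verification of (T4).* For $\nu\in\Lambda$ we have $\Phi(g)|\bar\nu=\bigcup_k c(X_k|\nu)=\bigoplus_{k<j}(\bar E_k|\bar\nu)$. So $S(\Phi(g)|\bar\nu)=S(g_{\bar\nu})$ by (2). On the other hand, let $\bar Y$ be an entry of any string of $g$. By (2), $S(\bar Y|\bar\nu)=c(S(Y|\nu))$ is a *member* of $S(g_{\bar\nu})$, and therefore cannot include it. ∎

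**(4.3) Lemma.** *$p^j$ is a condition satisfying $(*)$.*

*Proof.* By $(*)$, $p^j$ agrees with $p^\lambda$ on each level $\lambda<j$.

(A) Only the levels $\lambda\in[j,\rho_j)$ need attention. By (4.2)(b) and (T4), $s_\lambda$ has limit length and $S(s_\lambda)\subseteq S(X_j|\lambda)$. So $p^j_\lambda$ is a string. The tower of (4.2)(b) certifies its last entry, and its other limit entries were certified earlier.

(B) On every level $\lambda$ the last entry of $p^j_\lambda$ is $X_j|\lambda$. For $\lambda\ge j$ this is the definition. For $\lambda<j$, the last entry was placed at the limit stage $\lambda$, and it is $X_\lambda|\lambda=X_j|\lambda$ by (1.1). So the last entries cohere. At a limit cardinal $\kappa<\rho_j$, the head and each link of $p^j_\kappa$ come from some $p^k_\kappa$, so $p^j_\kappa$ follows $p^j_{<\kappa}$. At $\rho_j$, use (4.2)(a).

(C) On a level $\lambda\ge j$ we have taken a union of at most $\lambda$ sets, each of size at most $\lambda$.

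(D) Let $\kappa\le\rho_j$ be inaccessible. For $k<j$, the set $A_k$ of levels below $\kappa$ on which $p^k$ has promises is nonstationary in $\kappa$. A promise can be added on level $\lambda$ only in a step from $k$ to $k+1$ with $k<\lambda$. So if $p^j$ has promises on a level $\lambda<\kappa$, then $\lambda\in A_k$ for some $k<\min(j,\lambda)$. Such $\lambda$ lie in a diagonal union of nonstationary sets, which is nonstationary.

Finally, entries in limit positions contribute no reports. So for $\lambda<\rho_j$, every report of $p^j_\lambda$ is a report of an earlier $p^l_\lambda$, and $(*)$ follows. ∎

**(4.4) PROOF OF LEMMA 3.** Let $q=p^\theta$ and $d_i=D_i\cap\{t^j:j<\theta\}$. Since $D_i$ is dense, it suffices to show that any $t\in D_i$ extending $q$ is compatible with a member of $d_i$.

There is $j<\theta$ with $(i_j,a_j)=(i,t_{\le j})$. If $i$ is finite, take $j=i$. Otherwise let $\mu=|i|$, and note that $t_{\le j}=t_{\le\mu}\in H_{\mu^+}$ for all $j\in[\mu,\mu^+)$.

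As $t$ extends $p^j$, the search in step 1 succeeded at stage $j$. So $t^j\in d_i$, and $t^j$ has the same strings as $t$ on levels $\le j$. On levels $>j$, it agrees with $r^j$, which $t$ extends. Hence $t_\kappa$ respects $t^j$ for all $\kappa\le\mathrm{top}(t^j)$. By (2.3)(c), $t$ and $t^j$ are compatible. ∎

## §5. THE GENERIC EXTENSION

Let $G$ be $\mathbf P$-generic over $V$.

**(5.1) AXIOMS AND COFINALITIES.** A definable class forcing over a model of ZFC is *pretame* if it satisfies Lemma 3 with the bound on the size of the sets $d_i$ omitted. We use the following general theorem of M. Stanley and S. Friedman; see [5, §2.2] or [6, Theorems 2.4 and 3.1].

> For a pretame forcing, the forcing relation for each formula is definable, the truth lemma holds, and every generic extension $V[G]$ satisfies $\mathrm{ZF}^-$, even with $V$ and $G$ as predicates.

So this applies to $\mathbf P$. Let $\theta$ be a cardinal of $V$, and let $f:\theta\to OR$ be in $V[G]$. Apply Lemma 3 to the classes of conditions deciding the values of a name for $f$. By genericity, the range of $f$ is included in a set of $V$ which has size at most $\theta$ in $V$. It follows that $\mathbf P$ preserves cofinalities, and hence cardinals.

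For each cardinal $\kappa$, let $G_\kappa=\bigcup\{p_\kappa:p\in G,\ \kappa\le\mathrm{top}(p)\}$. This is a set of $V[G]$, by Separation. The string $G_\omega$ has length at most $\omega_1$, and it can be read off from
$$B=\{\omega\cdot\xi+\Gamma(\alpha,\beta):(\alpha,\beta)\in G_\omega(\xi)\}\subseteq\omega_1.$$

**(5.2) Lemma.** *$V[G]=L[B]$, and this is a model of ZFC.*

*Proof.* We use density arguments, raising the top and applying (3.4) with $j=0$. They show first that each $G_\kappa$ is a $\kappa$-string of limit length. It is certified in $V[G]$, by Remark 2 of (1.5).

By capturing $\kappa$ and a given member of $H_{\kappa^+}$, we get $S(G_\kappa)=H_{\kappa^+}^V$ from (3.3)(i). So the sequence of the $G_\kappa$ satisfies (T1).

It satisfies (T2) at limit cardinals by (B). Given a link $(Y,Z)$ of $G_{\kappa^+}$ and $b<\kappa^+$, capture $\kappa$, $(Y,Z)$ and $b$. By (3.4)(b), some member of $G$ promises $(Y,Z)$ and has on level $\kappa$ a report $(i,Y|i,Z|i)$ with $i>b$. The reports made before a promise have bounded first coordinates, so (T2) holds at $\kappa^+$.

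There is no tower over $G_\kappa$ in $V[G]$. By (T4), one would give a code $x$ on $\kappa$ with $\kappa^+\subseteq\pi_x[\kappa]$, whereas $\kappa^+$ is still a cardinal. So (1.7)(b) applies in $V[G]$ with $W=L[B]$. Every set-length initial segment of the sequence of the $G_\kappa$ lies in $L[B]$. Consequently $V=\bigcup_\kappa S(G_\kappa)\subseteq L[B]$.

We now claim that for $p\in\mathbf P$,
$$p\in G\iff G_\kappa\text{ respects }p\text{ for all }\kappa\le\mathrm{top}(p).$$
The implication from left to right is clear. Assume the right side. By (3.3)(ii) and density, every member of $G$ has an extension $q\in G$ with $S(p_\kappa)\in S(q_\kappa)$ for all $\kappa\le\mathrm{top}(p)$. Both $p_\kappa$ and $q_\kappa$ are initial segments of $G_\kappa$. So $q_\kappa$ is the longer, and it respects $p$. By (2.3)(c), $p$ is compatible with $q$. Thus $p$ is compatible with every member of $G$, and so $p\in G$.

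By the claim, $G\cap a\in L[B]$ for every $a\in V$. Every name can therefore be evaluated in $L[B]$, and $V[G]=L[B]$. This gives Choice.

Gödel's condensation argument does not use Power Set. It shows that for each uncountable cardinal $\kappa$, every subset of $\kappa$ in $L[B]$ belongs to $L_{\kappa^+}[B]$. Since there is no largest cardinal, Power Set holds. ∎

**(5.3) PROOF OF THEOREM 1.** We use the almost disjoint forcing of Jensen and Solovay [7], in the following form.

> Let $\mathcal A$ be a family of infinite, pairwise almost disjoint subsets of $V_\omega$, and let $\mathcal B\subseteq\mathcal A$. There is a c.c.c. forcing whose extension is generated over the ground model by a set $R\subseteq V_\omega$ such that, for $b\in\mathcal A$, $R\cap b$ is finite iff $b\in\mathcal B$.

Work in $V[G]$. For each entry $Y$ of $G_\omega$ and each $w\in\omega\times\omega$, let
$$b(Y,w)=\{(w,i,Y|i):i<\omega\}.$$
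These sets are infinite and pairwise almost disjoint. Let $\mathbf Q$ be the c.c.c. forcing which adds $R$ such that, for every link $(Y,Z)$ of $G_\omega$,
$$w\in Z\iff R\cap b(Y,w)\text{ is finite}.$$
We identify $R$ with a real.

The string $G_\omega$ can be rebuilt by recursion in $L[R]$. Its successor entries are given by the last display. Its limit entries are given by Lemma 2 and (1.7)(a), applied in $V[G][R]$. So $B\in L[R]$, and $V[G][R]=L[B][R]=L[R]$.

By (5.1), (5.2) and the chain condition of $\mathbf Q$, the forcing $\mathbf P*\dot{\mathbf Q}$ preserves ZFC and cofinalities. It preserves GCH because $L[R]$ satisfies GCH for every real $R$. ∎
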